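\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumptionS}{Assumption S}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Ps}{\mathcal P_s}
\newcommand{\Js}{\mathcal J^*}
\newcommand{\Jt}{\tilde{\mathcal J}}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
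\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{Large deviations for canonical Gibbs measures with general local interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the large deviation principle for the individual empirical field of a canonical Gibbs point process with periodic boundary condition and an arbitrary stable, hereditary, local interaction. The interaction may be many-body, unbounded, non-monotone and infinite. The principle holds at every intensity below close packing, and at all other intensities the Gibbs measure does not exist. The rate function is a lower semi-continuous relaxation of the usual sum of entropy and energy, and we determine when the relaxation can be omitted. For interactions that are bounded from below and at most of order $M_b$ at a point with $b$ neighbors, where $M_b/\log(b+1)$ is non-decreasing, the usual formula is always valid if and only if $\sum_b(bM_b)^{-(d-1)/d}\log b=\infty$. We also treat other boundary conditions and superstable interactions with integrable tails.
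\end{abstract}

\maketitle

\section{Introduction}

The empirical field of a Gibbs point process records how often each local pattern occurs in a large window. Its large deviation principle (LDP) contains the existence of the free energy and the large deviations of all bounded local observables. The expected rate function is, up to a constant, the specific entropy plus the mean energy.

In the continuum, a point can have arbitrarily many neighbors, and the known results rely on special structure of the interaction. Georgii and Zessin \cite{GZ} proved the LDP for the Poisson process and its tame perturbations. Georgii \cite{G94,G95} treated superstable pair potentials, hard cores included, and also microcanonical ensembles. Dereudre \cite{Der} proved the variational principle for stable hereditary interactions of finite range, assuming that mean energies exist and that boundary effects are negligible. Lower tails of unbounded geometric functionals are studied in \cite{HJT,HW}.

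For many-body interactions in the canonical ensemble, where the number of points is fixed, the closest work is that of Hirsch and Petr\'akov\'a \cite{HP}. They prove the LDP for a local interaction function $V$ in three cases: $V$ is bounded (Theorem 2.7 there); $V$ is increasing, bounded in terms of the number of neighbors, and has finite free energy (Theorem 2.11); or $V$ is a pure hard core of radius $R$ and the intensity satisfies $\la R^dv_d<1$ (Theorem 2.16, for observables). We remove these restrictions. Our results are as follows.
\begin{enumerate}
\item The LDP holds for every local hereditary interaction that satisfies an exponential moment condition weaker than stability, at every intensity at which the Gibbs measures exist (Theorem \ref{thm:main}). Heredity cannot be dropped, and the moment condition cannot be weakened to finiteness of the free energy (Proposition \ref{prop:need}).
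\item The rate function is a relaxation of entropy plus energy. The relaxation is unnecessary for all increasing interactions, for superstable many-body interactions, and for non-monotone interactions whose growth passes an integral test (Theorem \ref{thm:ident}).
\item The test is sharp. Whenever it fails, there is a finite, non-negative local interaction of the given growth for which the usual formulas for the free energy and for the rate function are false (Theorem \ref{thm:gap}). In dimension $d\ge3$, linear growth already suffices for this.
\end{enumerate}
For pair potentials, including pure hard spheres, the conclusions are essentially known from \cite{G94,G95}. What is new is that no structure is required of the interaction. Interactions of infinite range are covered only when they are well approximated by local ones (Corollary \ref{cor:tail}).

The proof does not use the couplings of \cite{HP}. Its main step is the upper bound. We unwrap a random configuration on the torus into a stationary process on $\R^d$ with exactly the same local statistics and almost the same entropy. No cut is made, so no boundary energy has to be estimated. In one dimension this is the classical Markov extension of a marginal, see \cite{Piv,GKLS}. Such extensions need not exist in higher dimensions \cite{CGHU}, but on a torus one can proceed one direction at a time. Conditionally independent gluing is used in a similar spirit in \cite{Sze}. The lower bound uses independent blocks separated by empty corridors, as in \cite{Rue,GZ}, together with a small reservoir that adjusts the number of points. The counterexample encodes a stationary flow of divergence one in the point configuration. The existence of such flows is the Weiss phenomenon described by Tsirelson \cite{Tsi}; see also \cite{BZZ} for related stationary trees.

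Section \ref{sec:model} contains the model and the results. Theorems \ref{thm:main}, \ref{thm:ident} and \ref{thm:gap} are proved in Sections \ref{sec:main}, \ref{sec:ident} and \ref{sec:gap}. Section \ref{sec:need} proves Proposition \ref{prop:need}, and Section \ref{sec:ham} deals with other Hamiltonians.

\section{Model and main results}\label{sec:model}

\subsection{Notation and model description}

We mostly keep the notation of \cite{HP}. Fix $d\ge2$ and $\la>0$. Let $b(x,r)$ be the closed ball, $b_r:=b(0,r)$, $v_d:=|b_1|$, $Q_\ell(x):=x+[-\ell/2,\ell/2)^d$ and $Q_\ell:=Q_\ell(0)$. The windows are $W_n:=Q_{w_n}$ with $w_n:=(n/\la)^{1/d}$. For a cube $Q$, let $\partial_rQ$ be the set of points of $Q$ at distance at most $r$ from $Q^c$. The letter $c$ denotes finite positive constants that may change from line to line.

Let $\Omega$ be the space of locally finite subsets of $\R^d$, viewed also as counting measures, and $\Omega_\Lambda$ the set of configurations in $\Lambda$. The $w_n\Z^d$-periodic extension of $\om\in\Omega_{W_n}$ is $\om^{(n)}$. We write $\Pi_\Lambda$ for the law of the Poisson process of intensity $\la$ in $\Lambda$, and $\B_n$ for the law of $n$ independent uniform points in $W_n$. A function $g$ on $\Omega$ is \textbf{$r$-local} if $g(\om)=g(\om\cap b_r)$, and \textbf{local} if this holds for some $r$.

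\begin{definition}
An \textbf{interaction function} is a measurable map $V:\Omega\to\R\cup\{+\infty\}$. Only its values on configurations containing the origin matter. A finite configuration has energy $H(\om):=\sum_{x\in\om}V(\om-x)$. A finite or infinite configuration is \textbf{admissible} if $V(\om-x)<\infty$ for all $x\in\om$. An $r$-local $V$ is
\begin{itemize}
\item \textbf{hereditary} if all subsets of admissible configurations are admissible,
\item \textbf{stable} if $H(\om)\ge-c|\om|$ for all finite $\om$,
\item \textbf{increasing} if $V(\om')\le V(\om)$ whenever $0\in\om'\subset\om$,
\item \textbf{cardinality-bounded} by a non-decreasing sequence $\{M_b\}_{b\in\N}$ if $V(\om)\le M_{\om(b_r)}$.
\end{itemize}
\end{definition}

\begin{definition}
Put $H_n(\om):=\sum_{x\in\om}V(\om^{(n)}-x)$ for $\om\in\Omega_{W_n}$ and $Z_n:=\int e^{-H_n}\dd\B_n$. If $0<Z_n<\infty$, the \textbf{canonical Gibbs measure} is $\mathrm dP_n:=Z_n^{-1}e^{-H_n}\dd\B_n$.
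\end{definition}

We use the moment condition familiar from Varadhan's lemma.

\begin{assumptionS}
For some $p>1$, we have $\limsup_n\frac1{|W_n|}\log\int e^{-pH_n}\dd\B_n<\infty$.
\end{assumptionS}

It holds if $V$ is bounded from below. It also holds if $V$ is local, hereditary and stable. Indeed, if $H_n(\om)<\infty$, then heredity gives $H(\om^{(n)}\cap kW_n)=k^dH_n(\om)+O(k^{d-1})$ as $k\to\infty$, and so $H_n(\om)\ge-c|\om|$.

The \textbf{close-packing intensity} of an $r$-local $V$ is
\[
\la_c:=\sup\Bigl\{\frac{j}{(a+r)^d}:\ a>0,\ j\in\N_0,\ \Pi_{Q_a}(|\om|=j,\ H(\om)<\infty)>0\Bigr\}.
\]
It does not depend on $\la$. Every real-valued $V$ is hereditary and has $\la_c=\infty$.

Let $\M$ be the space of finite measures on $\Omega$ with the $\tau_{\mathcal L^o}$-topology, which is generated by the maps $m\mapsto m(g)$ for bounded, local, measurable $g$. A \textbf{basic neighborhood} of $m$ is a set $\{m':|m'(g_i)-m(g_i)|<\delta,\ i\le J\}$ with such functions $g_i$. If $g$ is local and bounded from below, then $m\mapsto m(g)=\sup_Km(g\wedge K)$ is lower semi-continuous (lsc). The \textbf{individual empirical field} is
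\[
R^o_{n,\om}:=\frac1{|W_n|}\sum_{x\in\om}\delta_{\om^{(n)}-x}\in\M .
\]
For $D\subset\M$ we put $Z_n(D):=\int e^{-H_n(\om)}\one[R^o_{n,\om}\in D]\dd\B_n(\om)$. We say that the \textbf{LDP} holds with the lsc rate function $\mathcal J$ if, for all closed $C$ and open $O$,
\[
\limsup\frac1{|W_n|}\log\frac{Z_n(C)}{Z_n}\le-\inf_C\mathcal J,\qquad
\liminf\frac1{|W_n|}\log\frac{Z_n(O)}{Z_n}\ge-\inf_O\mathcal J .
\]
Non-measurable events are given outer measure in the first bound and inner measure in the second. A function on $\M$ is \textbf{good} if its sublevel sets are compact.

Let $\Ps$ be the set of stationary point processes of finite intensity. Each $P\in\Ps$ is determined by its Palm measure $P^o\in\M$, which is defined by $\int\sum_{x\in\om}f(x,\om-x)\dd P=\iint f(x,\om)\dd x\dd P^o$. Its intensity is $P^o(\one)$. We write $I(\mu;\nu)$ for relative entropy and $I(P):=\lim|W_n|^{-1}I(P_{W_n};\Pi_{W_n})$ for specific entropy. We use the following standard facts.
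\begin{itemize}
\item[(E1)] The function $I^o$ given by $I^o(P^o):=I(P)$, and by $+\infty$ on the rest of $\M$, is good. This is \cite[Proposition 2.6]{GZ} combined with the continuity of $P\mapsto P^o$ in the topology used there.
\item[(E2)] For every cube $Q$, $I(P_Q;\Pi_Q)\le|Q|\,I(P)$, by superadditivity.
\item[(E3)] The entropy inequality $\mu(f)\le I(\mu;\nu)+\log\nu(e^f)$ holds.
\end{itemize}

The worst energy that can be created at the origin by deleting other points is measured by the $r$-local function
\[
V^*(\om):=\max\{|V(\om')|:\ 0\in\om'\subset\om\cap b_r\},
\]
with $V^*(\om):=0$ if $0\notin\om$.

\begin{definition}
We call $P\in\Ps$ \textbf{regular} if $P^o(\one)=\la$ and $P^o(V^*)<\infty$. Put
\[
\Js(m):=\begin{cases}I(P)+P^o(V)&\text{if $m=P^o$ for a regular $P$},\\+\infty&\text{otherwise.}\end{cases}
\]
The \textbf{relaxed free energy} is the lsc envelope $\K(m):=\sup_G\inf_G\Js$, where $G$ runs through the neighborhoods of $m$. If $V$ is bounded from below, the \textbf{usual free energy} $\Jt$ is defined like $\Js$, but with all $P\in\Ps$ of intensity $\la$ allowed.
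\end{definition}

The function $\Jt$ is the one from \cite{HP}. It is good by (E1), and $\Jt\le\Js$. Hence
\begin{equation}\label{eq:order}
\Jt\le\K\le\Js .
\end{equation}

\subsection{Main results}

\begin{theorem}[The LDP for local interactions]\label{thm:main}
Let $V$ be $r$-local and hereditary.
\begin{itemize}
\item[(a)] If $\la\ge\la_c$, then $Z_n=0$ for every $n$ with $w_n>4r$.
\item[(b)] If $\la<\la_c$ and Assumption S holds, then $\K$ is good,
\[
\lim_{n\to\infty}\frac1{|W_n|}\log Z_n=-\min\K\in\R,
\]
and the LDP holds with rate function $\K-\min\K$.
\end{itemize}
\end{theorem}

In particular, the LDP holds at all intensities for every real-valued local $V$ that is bounded from below. The finiteness of the free energy, assumed in \cite[Theorem 2.11]{HP}, is automatic.

We next identify the rate function. The relevant condition on a positive sequence $\{M_b\}$ is
\begin{equation}\label{eq:test}
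\sum_{b\ge1}\frac{\log(b+1)}{(bM_b)^{(d-1)/d}}=\infty .
\end{equation}

\begin{theorem}[Identification of the rate function]\label{thm:ident}
Let $V$ be $r$-local and hereditary, and let $\la<\la_c$.
\begin{itemize}
\item[(a)] Let $\{M_b\}$ satisfy \eqref{eq:test} and let $M_b/\log(b+1)$ be non-decreasing. If $V$ is bounded from below and
\begin{equation}\label{eq:growth}
V^*(\om)\le c\bigl(1+|V(\om)|+M_{\om(b_r)}\bigr)\qquad\text{for all }\om\ni0,
\end{equation}
then $\K=\Jt$.
\item[(b)] If $\sum_{x\in\om}V^*(\om-x)\le c_0(H(\om)+c_0|\om|)$ for some $c_0>0$ and all finite $\om$, then $V$ is stable and $\K=\Js$.
\end{itemize}
\end{theorem}

Condition \eqref{eq:growth} holds for every increasing $V$, whatever its growth. It also holds for every $V$ that is bounded from below and cardinality-bounded by $\{cM_b\}$. For the second class, the test cannot be improved.

\begin{theorem}[Sharpness of the test]\label{thm:gap}
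Let $\{M_b\}$ be positive and non-decreasing, and suppose that \eqref{eq:test} fails. For every $\la>0$, there is a local $V\ge0$, cardinality-bounded by $\{cM_b\}$, such that
\[
\lim_{n\to\infty}\frac1{|W_n|}\log Z_n<-\min\Jt ,
\]
and the LDP does not hold with rate function $\Jt-\min\Jt$.
\end{theorem}

For $M_b=b^{1/(d-1)}\log^\gamma(b+1)$ with $\gamma\ge1$, the usual formula is therefore valid throughout the class if and only if $\gamma\le2d/(d-1)$. The strict inequality $\min\Jt<\min\K$ is an analogue of the Lavrentiev phenomenon in the calculus of variations.

The two structural assumptions in Theorem \ref{thm:main} are needed.

\begin{proposition}\label{prop:need}
Let $\la=1$.
\begin{itemize}
\item[(a)] There is a local $V$ with values in $\{0,+\infty\}$ such that $Z_n>0$ for all large $n$, but the LDP holds with no rate function.
\item[(b)] For $V(\om)=-\log\om(b_1)$ we have $|\log Z_n|=O(n)$, but the LDP holds with no good rate function.
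\end{itemize}
\end{proposition}

\subsubsection{Hard-core process}
Let $\Delta_d$ be the optimal sphere-packing density in $\R^d$. The next result covers the perturbed hard-core model suggested in \cite[Remark 2.15]{HP}.

\begin{corollary}\label{cor:hc}
Let $V(\om)=\infty\cdot\one[\om(b_R)\ge2]+V_1(\om)$, where $V_1$ is local, bounded from below and cardinality-bounded by some sequence. If $\la R^dv_d<2^d\Delta_d$, the LDP holds with rate function $\Jt-\min\Jt$. Otherwise, $Z_n=0$ for all large $n$.
\end{corollary}

\begin{proof}
Let $r\ge R$ be a range of $V$. Admissibility means that all distances exceed $R$, which is a hereditary and open condition. An admissible configuration in $Q_a$, repeated with period $a+r$, is a packing of balls of radius $R/2$. Conversely, a slightly dilated packing can be restricted to a large cube. Hence $\la_cv_d(R/2)^d=\Delta_d$. On admissible configurations $\om(b_r)$ is bounded, and therefore so is $V^*$. Thus $\Js=\Jt$, and we apply \eqref{eq:order} and Theorem \ref{thm:main}.
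\end{proof}

\subsubsection{Different Hamiltonians}
The first extension concerns boundary conditions. For bounded $V$ it is contained in \cite[Theorem 2.18]{HP}.

\begin{corollary}\label{cor:bc}
Let $V$ be local, hereditary and bounded from below, with $\la<\la_c$ and $\K=\Jt$. For arbitrary $\gamma_n\in\Omega$, the conclusions of Theorem \ref{thm:main}(b) remain true if $H_n$ is replaced by
\[
\hat H_n(\om):=\sum_{x\in\om}V\bigl((\om\cup(\gamma_n\setminus W_n))-x\bigr).
\]
\end{corollary}

The second extension concerns infinite range.

\begin{corollary}\label{cor:tail}
Let $V$ be any interaction function. Let $V_k$ be local hereditary interaction functions with $\la<\la_c(V_k)$, Hamiltonians $H_{k,n}$ and relaxed free energies $\K_k$. Assume that there are $B\in\R$ and $\eps_k\to0$ such that, for each $k$ and all large $n$, $\B_n$-almost surely,
\[
0\le(1-\eps_k)(H_n+Bn)\le H_{k,n}+Bn\le(1+\eps_k)(H_n+Bn).
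\]
Then $\K:=\lim_k\K_k$ exists, and the conclusions of Theorem \ref{thm:main}(b) hold for $V$ with this $\K$.
\end{corollary}

\subsection{Examples}

\begin{example}[Singular repulsion]
Let $V$ be a sum of non-negative $k$-body potentials of a common finite range. The potentials may be singular or infinite, so $V$ need not be cardinality-bounded. Since $V$ is increasing, the LDP holds for all $\la<\la_c$ with rate function $\Jt-\min\Jt$.
\end{example}

\begin{example}[Attraction with many-body terms]
Let $V(\om)=\frac12\sum_{y\in\om\setminus\{0\}}\varphi(y)+V_1(\om)$, where $V_1\ge0$ is local and increasing. Let $\varphi$ be of finite range, bounded from below and superstable, so that $H(\om)\ge A\sum_{z\in\Z^d}\om(Q_1(z))^2-B|\om|$ with $A>0$. Then $V^*\le V+c\,\om(b_r)$ and $\sum_{x\in\om}\om(b(x,r))\le c\sum_z\om(Q_1(z))^2$. Hence Theorem \ref{thm:ident}(b) applies, although $V$ is in general neither increasing nor bounded from below.
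\end{example}

\begin{example}[Integrable tails]
Let $V(\om)=V_0(\om)+\frac12\sum_{y\in\om\setminus\{0\}}\varphi(y)$ with $V_0$ local and hereditary, and $\la<\la_c(V_0)$. Assume that $|\varphi(y)|\le\chi(|y|)$ for a bounded decreasing $\chi$ with $\int\chi(|y|)\dd y<\infty$. Assume also that $H_n\ge AS_n-Bn$, where $A>0$ and $S_n:=\sum_{x\in\om}\om^{(n)}(b(x,1))$. Define $V_k$ by restricting the sum to $|y|\le k$. Divide the torus into cubes of diameter just below one, and bound products of occupation numbers by sums of squares. This gives $|H_n-H_{k,n}|\le\delta_kS_n$ with $\delta_k\to0$, so Corollary \ref{cor:tail} applies. An instance is the Lennard-Jones potential in $d\le3$, with its singular part placed in $V_0$, plus any finite non-negative local interaction.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section, $V$ is $r$-local and hereditary. We state four lemmas, deduce the theorem, and prove the lemmas in Section \ref{sec:aux}. The first lemma provides room for adjusting the number of points.

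\begin{lemma}[Reservoir cubes]\label{lem:res}
Let $\la<\la_c$. There are $a>0$, $n_*\in\N$ and $z_*\in(0,1]$ such that $\la_1:=n_*/(a+r)^d>\la$ and
\[
\int e^{-H(\om)}\one[|\om|=j]\dd\Pi_{Q_a}(\om)\ge z_*\qquad(0\le j\le n_*).
\]
Moreover, $Z_n\ge e^{-cn}$ for all large $n$.
\end{lemma}

We call $P\in\Ps$ \textbf{cuttable} if, along some sequence $\ell\to\infty$,
\begin{equation}\label{eq:cut}
\ell^{-d}\sum_{x\in\om\cap\partial_rQ_\ell}V^*(\om-x)\longrightarrow0\qquad\text{in $P$-probability.}
\end{equation}
Regular processes are cuttable, because the sum has mean $|\partial_rQ_\ell|P^o(V^*)$.

\begin{lemma}[Unnormalized lower bound]\label{lem:low}
Let $\la<\la_c$. Let $P\in\Ps$ be cuttable with intensity $\la$, $I(P)<\infty$ and $P^o(|V|)<\infty$. For every basic neighborhood $G$ of $P^o$,
\[
\liminf\frac1{|W_n|}\log Z_n(G)\ge-I(P)-P^o(V).
\]
This remains true if $Z_n(G)$ is restricted to configurations with $\om(\partial_rW_n)=0$.
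\end{lemma}

The next lemma is the key tool. It does not involve $V$.

\begin{lemma}[Unwrapping the torus]\label{lem:unwrap}
Let $L>0$, let $q\ge2$ be an integer, and put $h:=L/q$. Let $\mu$ be a probability measure on $\Omega_{Q_L}$ that is invariant under the translations of the torus $\R^d/L\Z^d$ and has $I(\mu;\Pi_{Q_L})<\infty$. Put $\mu^o(g):=L^{-d}\int\sum_{x\in\om}g(\om^{\rm per}-x)\dd\mu(\om)$, where $\om^{\rm per}$ is the periodic extension. Then there is $P\in\Ps$ such that
\[
I(P)\le\frac{I(\mu;\Pi_{Q_L})}{(L-h)^d}\qquad\text{and}\qquad P^o(g)=\mu^o(g)\ \text{ for all bounded $(h/2)$-local $g$.}
\]
\end{lemma}

\begin{lemma}[Unnormalized upper bound]\label{lem:up}
Let Assumption S hold. Let $D=\{m:(m(g_1),\dots,m(g_J))\in A\}$, where the $g_i$ are bounded and local and $A\subset\R^J$ is a convex Borel set. Then
\[
\limsup\frac1{|W_n|}\log Z_n(D)\le-\inf_D\Js .
\]
\end{lemma}

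\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We first show that $\K$ is good. Apply Lemma \ref{lem:low} to $pV$, which has the same regular processes and the same $\la_c$. By Assumption S, $I(P)+pP^o(V)\ge-c$ for all regular $P$. Hence $\Js\ge(1-1/p)I^o-c$. The right-hand side is lsc, so it also bounds $\K$ from below. By (E1), $\K$ is good and bounded from below.

For open $O$, Lemma \ref{lem:low} gives
\begin{equation}\label{eq:open}
\liminf\frac1{|W_n|}\log Z_n(O)\ge-\inf_O\Js=-\inf_O\K .
\end{equation}
Now let $C$ be closed and $t<\inf_C\K$. The compact set $\{\K\le t\}$ is covered by finitely many basic neighborhoods that do not meet $C$. Let $D$ be the complement of their union. Then $C\subset D$, and $\Js\ge\K>t$ on $D$. The complement of a basic neighborhood is a finite union of half-spaces, so $D$ is a finite union of sets to which Lemma \ref{lem:up} applies. Letting $t\uparrow\inf_C\K$, we obtain
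\begin{equation}\label{eq:closed}
\limsup\frac1{|W_n|}\log Z_n(C)\le-\inf_C\K .
\end{equation}
The choice $O=C=\M$ gives $|W_n|^{-1}\log Z_n\to-\min\K$, and the limit is finite by Lemma \ref{lem:res}. Dividing by $Z_n$ in \eqref{eq:open} and \eqref{eq:closed} yields the LDP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Assume that $Z_n>0$ for some $n$ with $w_n>4r$. We show that $\la<\la_c$. For $L>4r$, let $A_L$ be the set of $u\in(\R^d/\Z^d)^n$ for which the $L\Z^d$-periodic configuration generated by $Lu_1,\dots,Lu_n$ is admissible. Then $A_{w_n}$ has positive measure.

Let $y^i\in Q_1^{n-1}$ list the representatives of $u_j-u_i$, $j\ne i$. For uniform $u$, each $y^i$ is uniform. Put $\phi(y):=\one[V(\{0,y_1,\dots,y_{n-1}\})<\infty]$. By locality, $\one_{A_L}(u)=\prod_i\phi(Ly^i)$. Dilations act continuously on $L^1_{\rm loc}$, so the measure of $A_L$ is continuous in $L$. Hence it is positive for some $L\in(4r,w_n)$.

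Let $\mu$ be the law of $n$ uniform points on the torus of side $L$, conditioned to be admissible. Lemma \ref{lem:unwrap} with $q=2$ gives $P\in\Ps$ with finite entropy, intensity $\la':=n/L^d>\la$ and $P^o(V=\infty)=0$. Thus $P$-almost every $\om$ is admissible, and by heredity so is $\om\cap Q_a$. With positive probability $\om(Q_a)\ge\la'a^d$, and $P_{Q_a}\ll\Pi_{Q_a}$ by (E2). Therefore $\la_c\ge\la'a^d/(a+r)^d$ for all $a$, and so $\la_c\ge\la'>\la$.
\end{proof}

\subsection{Proofs of auxiliary lemmas}\label{sec:aux}

We shall use the inequality $\B_n\ge\one[|\om|=n]\,\Pi_{W_n}$ between measures.

\begin{proof}[Proof of Lemma \ref{lem:res}]
The definition of $\la_c$ gives $a$ and $n_*$ such that $\la_1>\la$ and the integral is positive for $j=n_*$. By heredity and Fubini's theorem, it is positive for all $j\le n_*$.

Pack $W_n$ with $k\sim|W_n|/(a+r)^d$ disjoint translates of $Q_{a+r}$, and center a translate of $Q_a$ in each. The inner cubes and their periodic images do not interact. For large $n$ we have $kn_*\ge n$. So we can prescribe at most $n_*$ points in each inner cube, $n$ in total, and none elsewhere. This gives $Z_n\ge e^{-n}z_*^k$.
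\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:low}]
We may assume that $G=\{m:|m(g_i)-P^o(g_i)|<\delta,\ 1\le i\le J\}$, where $|g_i|\le1$ and the $g_i$ are $\rho$-local for some $\rho\ge r$. Put $g_0:=\one$, $S_i(\om):=\sum_{x\in\om}g_i(\om-x)$ and $F:=I(P)+P^o(V)$. Take $a,n_*,z_*,\la_1$ from Lemma \ref{lem:res}, and choose $\theta,\eta\in(0,1)$ with
\begin{equation}\label{eq:par}
3\eta<\theta\min\{\la,\la_1-\la\},\qquad2\theta\la+6\eta<\delta .
\end{equation}

\emph{Step 1: one block.} We find $\ell$ and a probability measure $\nu$ on $\Omega_{Q_\ell}$ with $\nu(|H|)<\infty$ such that, with $s:=\ell+2\rho$, we have $(\ell/s)^d\ge1-\eta$ and
\begin{equation}\label{eq:block}
I(\nu;\Pi_{Q_\ell})+\nu(H)\le s^d(F+\eta),\qquad|\nu(S_i)-s^dP^o(g_i)|\le\eta s^d\quad(0\le i\le J).
\end{equation}
Let $\ell\to\infty$ along the sequence in \eqref{eq:cut}. There are $\eta_\ell\to0$ such that the events
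\[
A_\ell:=\Bigl\{\sum_{x\in\om\cap\partial_rQ_\ell}|V((\om\cap Q_\ell)-x)|\le\eta_\ell\ell^d\Bigr\}
\]
satisfy $P(A_\ell)\to1$. These events depend only on $\om\cap Q_\ell$. Let $\nu:=P_{Q_\ell}(\,\cdot\mid A_\ell)$. By (E2) and the bound $t\log t\ge-1$,
\[
I(\nu;\Pi_{Q_\ell})\le\frac{\ell^dI(P)+1}{P(A_\ell)}-\log P(A_\ell)=\ell^d(I(P)+o(1)).
\]
If $P^o(|g|)<\infty$, the variables $\ell^{-d}\sum_{x\in\om\cap Q_\ell}|g(\om-x)|$ are uniformly integrable. Indeed, they are bounded by constant multiples of averages of identically distributed integrable variables. So conditioning on $A_\ell$ changes the mean contribution of the interior points to $H$ and to $S_i$ by $o(\ell^d)$. The points in $\partial_rQ_\ell$ contribute at most $\eta_\ell\ell^d$ to $H$ in absolute value. The points in $\partial_\rho Q_\ell$ contribute $O(\ell^{d-1})$ to $\nu(S_i)$. Hence $\nu(H)=\ell^d(P^o(V)+o(1))$ and $\nu(S_i)=\ell^d(P^o(g_i)+o(1))$, and \eqref{eq:block} holds for large $\ell$. We fix such an $\ell$.

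\emph{Step 2: filling the window.} Split $W_n\setminus\partial_rW_n$ into two boxes with volume fractions $1-\theta$ and $\theta$. Pack the first with $k\sim(1-\theta)|W_n|/s^d$ disjoint translates of $Q_s$, and center a \emph{block} $Q_\ell$ in each. Pack the second with $k'\sim\theta|W_n|/(a+r)^d$ disjoint translates of $Q_{a+r}$, and center a \emph{reservoir cube} $Q_a$ in each. We put no points elsewhere. Then $H_n$ is the sum of the energies of the blocks and reservoir cubes. Moreover, the value of $g_i$ at a point of a block depends only on that block.

Let $f:=\mathrm d\nu/\mathrm d\Pi_{Q_\ell}$. Let $T$ be the set of block configurations $(\om_1,\dots,\om_k)$ with all $f(\om_j)>0$ and
\[
\sum_j(H+\log f)(\om_j)\le ks^d(F+2\eta),\qquad\Bigl|\sum_jS_i(\om_j)-ks^dP^o(g_i)\Bigr|\le2\eta ks^d\quad(0\le i\le J).
\]
By \eqref{eq:block} and the law of large numbers, $\nu^{\otimes k}(T)\to1$. So for large $n$,
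\[
\int_Te^{-\sum_jH(\om_j)}\dd\Pi_{Q_\ell}^{\otimes k}\ge\tfrac12e^{-ks^d(F+2\eta)} .
\]
On $T$, the number $n':=n-\sum_j|\om_j|$ of missing points satisfies $\bigl|n'/|W_n|-\theta\la\bigr|\le3\eta$ for large $n$. By \eqref{eq:par}, $0\le n'\le k'n_*$. We distribute $n'$ among the reservoir cubes by a fixed rule, with at most $n_*$ points in each. This has weight at least $z_*^{k'}$. The resulting configuration has exactly $n$ points, and
\[
|R^o_{n,\om}(g_i)-P^o(g_i)|\le\theta\la+3\eta+n'/|W_n|\le2\theta\la+6\eta<\delta .
\]
The region kept empty has volume at most $(\theta+\eta+o(1))|W_n|$. Altogether,
\[
\liminf\frac1{|W_n|}\log Z_n(G)\ge-(1-\theta)(F+2\eta)+\frac{\theta\log z_*}{(a+r)^d}-\la(\theta+\eta).
\]
Let $\eta\downarrow0$ and then $\theta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unwrap}]
\emph{Step 1: one direction.} Let $\sigma$ be a probability measure on a standard Borel space $S$. Let $X=(X_j)_{j\in\Z/q\Z}$ be $S$-valued with a cyclically invariant law. For $k\ge2$, let $Y=(Y_1,\dots,Y_k)$ be the stationary Markov chain whose consecutive pairs are distributed as $(X_1,X_2)$. We claim that
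\begin{equation}\label{eq:markov}
I(\Law Y;\sigma^{\otimes k})\le\frac k{q-1}\,I(\Law X;\sigma^{\otimes q}).
\end{equation}
Put $\kappa:=\E\,I(\Law(X_2\mid X_1);\sigma)$. By the chain rule and the convexity of relative entropy,
\[
I(\Law X;\sigma^{\otimes q})\ge\sum_{j=2}^q\E\,I(\Law(X_j\mid X_1,\dots,X_{j-1});\sigma)\ge(q-1)\kappa .
\]
Convexity also gives $I(\Law X_1;\sigma)=I(\Law X_2;\sigma)\le\kappa$. Hence the left-hand side of \eqref{eq:markov}, which equals $I(\Law X_1;\sigma)+(k-1)\kappa$, is at most $k\kappa$. This proves the claim.

The construction preserves symmetries. Suppose that a bimeasurable bijection $\tau$ of $S$, applied to all $X_j$, preserves $\Law X$. Then $(\tau Y_j)_j$ is a Markov chain with the same pair law as $Y$, so it has the law of $Y$.

\emph{Step 2: all directions.} Divide the torus into $q^d$ half-open cells of side $h$. Then $\mu$ is the law of an array of cell configurations indexed by $(\Z/q\Z)^d$, and $\Pi_{Q_L}$ is a product measure. By a \emph{patch} we mean a $2\times\dots\times2$ subarray with consecutive indices. Under $\mu$, all patches have the same law. For $i=0,\dots,d$ we construct an array indexed by $\{1,\dots,k\}^i\times(\Z/q\Z)^{d-i}$ such that
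\begin{itemize}
\item its law is invariant under cyclic shifts of each of the last $d-i$ indices,
\item every patch has the same law as under $\mu$,
\item its relative entropy with respect to the Poisson product measure is at most $(k/(q-1))^iI(\mu;\Pi_{Q_L})$.
\end{itemize}
For $i=0$ take $\mu$. To pass from $i-1$ to $i$, apply Step 1 with $X_j$ the slice on which the $i$-th index equals $j$. The first property is kept because symmetries are preserved. The second is kept because a patch lies in two consecutive slices. The third follows from \eqref{eq:markov}. For $i=d$ we obtain a law $\nu_k$ of configurations in a cube of side $kh$.

\emph{Step 3: the limit.} Tile $\R^d$ with independent copies of $\nu_k$ and apply a uniform random shift. Call the resulting stationary law $P^{[k]}$. Relative entropy is convex, additive over independent tiles, and decreases under restriction. Therefore
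\[
I(P^{[k]})\le\frac{I(\nu_k;\Pi_{Q_{kh}})}{(kh)^d}\le\frac{I(\mu;\Pi_{Q_L})}{(L-h)^d}.
\]
Let $g$ be bounded and $(h/2)$-local. A patch occupies a cube of side $2h$. If $x$ lies in the concentric cube of side $h$, then $b(x,h/2)$ lies in the patch. By the translation invariance of $\mu$, the sum of $g(\om-x)$ over the points of this central cube has mean $h^d\mu^o(g)$. The $(k-1)^d$ central cubes in a tile are disjoint. The rest of the tile contains on average $(k^d-(k-1)^d)h^d\mu^o(\one)$ points, and $\mu^o(\one)<\infty$ by (E3). Hence $(P^{[k]})^o(g)\to\mu^o(g)$. By (E1), the sequence $(P^{[k]})^o$ has a cluster point $P^o$ that obeys the same entropy bound. This $P$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:up}]
Let $\rho\ge r$ be such that all $g_i$ are $\rho$-local. We pass to a subsequence that realizes the upper limit, and may assume that $Z_n(D)\ge e^{-cn}$ along it. By Assumption S and Jensen's inequality, $Z_n(D)\le e^{cn}$ for large $n$.

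If $H_n(\om)<\infty$, then heredity shows that $V^*(\om^{(n)}-x)<\infty$ for all $x\in\om$. By monotone convergence, there is a number $K_n<\infty$ such that the event
\[
E_n:=\bigl\{R^o_{n,\om}\in D,\ V^*(\om^{(n)}-x)\le K_n\text{ for all }x\in\om\bigr\}
\]
satisfies $Z_n':=\int_{E_n}e^{-H_n}\dd\B_n\ge Z_n(D)/2$. We need no control on the size of $K_n$. The probability measure $\mathrm d\mu_n:=(Z_n')^{-1}\one_{E_n}e^{-H_n}\dd\B_n$ is invariant under the translations of the torus, and
\begin{equation}\label{eq:gibbs}
I(\mu_n;\B_n)+\mu_n(H_n)=-\log Z_n' .
\end{equation}
By (E3) and Assumption S, $-p\mu_n(H_n)\le I(\mu_n;\B_n)+cn$. Together with \eqref{eq:gibbs}, this gives $I(\mu_n;\B_n)=O(n)$. By Stirling's formula, $I(\mu_n;\Pi_{W_n})=I(\mu_n;\B_n)+O(\log n)$.

Apply Lemma \ref{lem:unwrap} with $L=w_n$ and $q=\lfloor w_n/(2\rho)\rfloor$, so that $2\rho\le h\le4\rho$. The resulting $P^o$ agrees with $\mu_n^o=\int R^o_{n,\om}\dd\mu_n$ on bounded $\rho$-local functions. Hence $P^o(\one)=\la$ and $P^o(V^*>K_n)=0$, so $P$ is regular, and $P^o(V)=\mu_n(H_n)/|W_n|$. The mean of a bounded random vector with values in the convex set $A$ lies in $A$, so $P^o\in D$. Therefore
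\[
\inf_D\Js\le\frac{I(\mu_n;\Pi_{W_n})}{(w_n-h)^d}+\frac{\mu_n(H_n)}{w_n^d}=-\frac{\log Z_n(D)}{|W_n|}+o(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:ident}}\label{sec:ident}

In this section and the next, put $\Phi(b):=b\log(b+1)$ and $\psi(b):=bM_b$, with $\psi(0):=0$. Finite entropy provides a $\Phi$-moment for the number of points in a cube. The next lemma turns this moment into a sequence of scales at which cutting is cheap.

\begin{lemma}\label{lem:scales}
Let $\{M_b\}$ be as in Theorem \ref{thm:ident}(a). If $N$ is an $\N_0$-valued random variable with $\E\Phi(N)<\infty$, then
\[
\liminf_{t\to\infty}t^{-1/d}\,\E\min\{\psi(N),t\}=0 .
\]
\end{lemma}

\begin{proof}
The ratio $\Phi/\psi$ is non-increasing on $\N$. If it is bounded away from zero, then $\E\psi(N)<\infty$ and the claim is clear. Otherwise, put $a_k:=\Phi(2^k)/\psi(2^k)$ and $\alpha_k:=a_k-a_{k+1}\ge0$, so that $a_k=\sum_{j\ge k}\alpha_j$. For $2^{k-1}\le b<2^k$,
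\[
\sum_{j\ge0}\alpha_j\min\{\psi(b),\psi(2^j)\}\le\sum_{j<k}\Phi(2^j)+a_k\psi(b)\le3\Phi(b).
\]
Suppose that the lower limit is positive. Putting $b=N$ and taking expectations, we get $\sum_j\alpha_j\psi(2^j)^{1/d}<\infty$. Since $\psi(2^{k+1})\ge2\psi(2^k)$, it follows that
\[
\sum_k\frac{\Phi(2^k)}{\psi(2^k)^{(d-1)/d}}=\sum_ka_k\psi(2^k)^{1/d}=\sum_j\alpha_j\sum_{k\le j}\psi(2^k)^{1/d}\le c\sum_j\alpha_j\psi(2^j)^{1/d}<\infty .
\]
Grouping the terms of \eqref{eq:test} into dyadic blocks gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ident}(a)]
By \eqref{eq:order}, it suffices to prove $\K(P^o)\le\Jt(P^o)$ when the right-hand side is finite. In that case $I(P)<\infty$ and $P^o(|V|)<\infty$. We show that $P$ is cuttable.

In \eqref{eq:cut}, the terms $1+|V|$ from \eqref{eq:growth} give a sum of mean $O(\ell^{d-1})$. It remains to bound
\[
Y_\ell:=\sum_{x\in\om\cap\partial_rQ_\ell}M_{\om(b(x,r))} .
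\]
Cover $\partial_rQ_\ell$ by $O(\ell^{d-1})$ cubes $Q_1(z)$ and put $N_z:=\om(Q_{1+2r}(z))$. Then $Y_\ell\le\sum_z\psi(N_z)$. The variable $e^{\Phi(N_0)/2}$ is integrable under the Poisson law, so (E2) and (E3) give $\E_P\Phi(N_0)<\infty$. By stationarity,
\[
\E_P\min\{\ell^{-d}Y_\ell,1\}\le c\,\ell^{-1}\E_P\min\{\psi(N_0),\ell^d\}.
\]
By Lemma \ref{lem:scales}, this tends to zero along a sequence. So $P$ is cuttable. Lemmas \ref{lem:low} and \ref{lem:up} now give $\inf_G\Js\le I(P)+P^o(V)$ for every basic neighborhood $G$ of $P^o$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ident}(b)]
Stability follows from $V^*\ge0$. We have to show that $\Js$ is lsc. Put $f_\ell(\om):=H(\om\cap Q_\ell)+c_0\,\om(Q_\ell)\ge0$. For regular $P$, separating the points in $\partial_rQ_\ell$ gives
\begin{equation}\label{eq:fl}
\bigl|\ell^{-d}P(f_\ell)-c_0\la-P^o(V)\bigr|\le\frac{4dr}\ell P^o(V^*).
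\end{equation}
Apply the hypothesis to $\om\cap Q_\ell$, keep only the points outside $\partial_rQ_\ell$ on the left, take expectations and let $\ell\to\infty$. This yields $0\le P^o(V^*)\le c_0(P^o(V)+c_0\la)$.

Let $P_\alpha^o\to m$ be a net with $\Js(P_\alpha^o)\le t$. Then $I(P_\alpha)\le t+c_0\la$ and $P_\alpha^o(V^*)\le t':=c_0(t+c_0\la)$. By (E1) and lower semi-continuity, $m=P^o$ for a regular $P$ with $P^o(V^*)\le t'$. By the definition of the Palm measure,
\[
P(f_\ell)=P^o(\tilde f_\ell),\qquad\tilde f_\ell(\om):=\int_{Q_\ell}\frac{f_\ell(\om+y)}{(\om+y)(Q_\ell)\vee1}\dd y ,
\]
and likewise for $P_\alpha$. The function $\tilde f_\ell$ is non-negative and local, so $m\mapsto I^o(m)+\ell^{-d}m(\tilde f_\ell)$ is lsc. With \eqref{eq:fl}, we obtain $\Js(m)\le t+8drt'/\ell$. Let $\ell\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

We construct an interaction that rewards groups of points for emitting mass. On a torus the total emission is zero. A stationary process, however, can send mass to infinity. The following dyadic construction is a version of the flows in \cite{Tsi}, with the tail estimate that we need.

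\begin{lemma}[A stationary flow]\label{lem:flow}
There is a stationary random field $t(z)=(t_1(z),\dots,t_d(z))\in\N_0^d$, $z\in\Z^d$, such that almost surely
\[
\sum_{i=1}^d\bigl(t_i(z)-t_i(z+e_i)\bigr)=1\qquad\text{for all }z,
\]
and $T_z:=\sum_i(t_i(z)+t_i(z+e_i))$ satisfies $\PP(T_z>u)\le cu^{-(d-1)/d}$ for all $u>0$.
\end{lemma}

\begin{proof}
Let $\sigma_0,\sigma_1,\dots$ be independent and uniform in $\{0,1\}^d$, and put $\Gamma_k:=\sum_{j<k}2^j\sigma_j+2^k\Z^d$. The lattices $\Z^d=\Gamma_0\supset\Gamma_1\supset\cdots$ are jointly stationary. Each $v\in\Gamma_k$ has a unique parent $v'\in\Gamma_{k+1}$ with $v-v'\in\{0,2^k\}^d$. Join $v$ to $v'$ by the lattice path that uses first steps $-e_1$, then steps $-e_2$, and so on. This is a \emph{path of level $k$}, and it carries the weight $2^{kd}$. If $v=v'$, the path consists of one site. Let $t_i(z)$ be the total weight of the paths that use the edge from $z$ to $z-e_i$.

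Each cube $v'+[0,2^{k+1})^d$ with $v'\in\Gamma_{k+1}$ contains $2^d$ paths of level $k$ and meets no others. Each of them has at most $d2^k+1$ sites. So a given site $z$ is visited at level $k$ with probability at most $(d+1)2^{-k(d-1)}$. The highest level $K_z$ that visits $z$ thus satisfies $\PP(K_z\ge k)\le c2^{-k(d-1)}$. Since $T_z\le c2^{dK_z}$, the tail bound follows.

The paths of level $k$ contribute $2^{kd}\one[z\in\Gamma_k]-2^{(k+1)d}\one[z\in\Gamma_{k+1}]$ to the net outflow at $z$. The sum over $k$ telescopes to one, because $z\notin\Gamma_k$ for $k>K_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Replacing $M_b$ by $\min\{M_b,b^2\}$ keeps the series in \eqref{eq:test} convergent, so we assume that $\psi(b)\le b^3$. It suffices to give an example at one intensity, since a dilation of space transfers it to any other.

\emph{Step 1: the interaction.} A \emph{cluster} of $\om$ is a subset $\zeta$ with at least two points, diameter at most $1/10$, and distance more than $1/2$ from $\om\setminus\zeta$. Distinct clusters are disjoint, and their barycenters $\bar\zeta$ are more than $3/10$ apart. Fix a bijection $\iota:\N_0^d\to\{10,11,\dots\}$ with $\iota(t)\le10+(1+|t|_\infty)^d$. The \emph{label} of $\zeta$ is $t(\zeta):=\iota^{-1}(\lfloor1/\diam\zeta\rfloor)$. For clusters $\zeta,\zeta'$ put
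\[
f(\zeta,\zeta'):=\begin{cases}t_i(\zeta)&\text{if }|\bar\zeta'-\bar\zeta+e_i|\le1/2\text{ and }t_i(\zeta)\le\psi(|\zeta'|)\text{ for some }i,\\0&\text{otherwise.}\end{cases}
\]
At most one index $i$ qualifies. Let $\dv\zeta:=\sum_{\zeta'}(f(\zeta,\zeta')-f(\zeta',\zeta))$ and define
\[
U(\om):=\begin{cases}\bigl(1-\dv\zeta/|\zeta|\bigr)^+&\text{if the origin belongs to a cluster $\zeta$},\\1&\text{otherwise.}\end{cases}
\]
This function is non-negative and $3$-local. A cluster $\zeta$ receives flow from boundedly many clusters, and at most $\psi(|\zeta|)$ from each. Hence $U(\om)\le cM_{\om(b_3)}$.

The clusters of a periodic configuration form a periodic family, so their divergences sum to zero over one period. Thus, for all large $n$ and every $\om\in\Omega_{W_n}$ with $n$ points,
\begin{equation}\label{eq:torus}
\sum_{x\in\om}U(\om^{(n)}-x)\ge n .
\end{equation}

\emph{Step 2: a stationary process of lower energy.} Take the flow from Lemma \ref{lem:flow} and put $N_z:=\min\{b\ge2:\psi(b)\ge T_z\}$. For $b\ge2$ we have $\PP(N_z>b)\le c\,\psi(b)^{-(d-1)/d}$. Since \eqref{eq:test} fails,
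\begin{equation}\label{eq:mom}
\E\Phi(N_0)\le c+c\sum_{b\ge2}\log(b+1)\,\psi(b)^{-(d-1)/d}<\infty .
\end{equation}
We work at the intensity $\la:=\E N_0$.

Given the flow, construct independent sets $\zeta_z$ of $N_z$ points as follows. Put $a_z:=\iota(t(z))$. The first point is uniform in $b(z,1/10)$. The second is uniform among the points whose distance from the first lies in $(1/(a_z+1),1/a_z]$. The others are independent and uniform in the ball that has the first two points as a diameter. Let $P$ be the law of $\bigcup_z\zeta_z$, shifted by an independent uniform vector in $Q_1$. Then $P$ is stationary with intensity $\la$.

Given the flow, the ordered points of $\zeta_z$ have a joint density bounded by $(ca_z^{d+1})^{N_z}$. So the density of $\zeta_z$ with respect to $\Pi_{Q_1(z)}$ is at most $c\,N_z!\,(ca_z^{d+1})^{N_z}$. As $a_z\le10+(1+N_z^3)^d$, its relative entropy is at most $c\Phi(N_z)$. By convexity, additivity over cells and \eqref{eq:mom}, we get $I(P)\le c\,\E\Phi(N_0)<\infty$.

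Before the shift, $\zeta_z\subset b(z,1/5)$. Thus the clusters are exactly the sets $\zeta_z$, and $t(\zeta_z)=t(z)$. Moreover, $|\bar\zeta_{z'}-\bar\zeta_z+e_i|\le1/2$ if and only if $z'=z-e_i$, and $t_i(z)\le T_{z-e_i}\le\psi(N_{z-e_i})$. Hence $\dv\zeta_z=1$ for all $z$, and
\[
P^o(U)=\E\bigl[N_0(1-1/N_0)\bigr]=\la-1 .
\]

\emph{Step 3: conclusion.} Let $V:=\beta U$ with $\beta>I(P)$. By \eqref{eq:torus}, $Z_n\le e^{-\beta n}$. So Theorem \ref{thm:main} gives
\[
-\lim\frac1{|W_n|}\log Z_n=\min\K\ge\beta\la>I(P)+\beta(\la-1)\ge\min\Jt .
\]
Finally, choose $m$ with $\Js(m)<\infty$. Then $\K(m)\le\Js(m)=\Jt(m)$, and so $\K(m)-\min\K<\Jt(m)-\min\Jt$. An LDP on a regular space has only one lsc rate function \cite[Lemma 4.1.4]{DZ}. Hence $\Jt-\min\Jt$ is not the rate function.
\end{proof}

\section{Proof of Proposition \ref{prop:need}}\label{sec:need}

In both parts we divide $W_n$ into $k:=\lfloor w_n\rfloor^d$ equal cells, whose side lies in $[1,2]$. For large $n$ we have $k\le n\le2k$.

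\begin{proof}[Proof of (a)]
Put $\eps:=1/10$ and $\rho:=2\sqrt d$. Call $x\in\om$ \emph{single} if $\om(b(x,\eps))=1$, and \emph{paired} if $\om(b(x,\eps))=2$. Set $V(\om):=0$ if the origin is paired. Set also $V(\om):=0$ if all points of $\om\cap b_{3\rho}$ are single and $b_{2\rho}\subset\bigcup_{x\in\om}b(x,\rho)$. In all other cases, $V(\om):=\infty$.

Placing one or two well-separated points in every cell shows that $Z_n>0$ for all large $n$. Let $n$ be even. Putting two points within distance $\eps/2$ of the center in each of $n/2$ given cells has $\B_n$-probability at least $n!\,(c/n)^n$. Since $Z_n\le1$, all points are paired with $P_n$-probability at least $e^{-cn}$.

Let $n$ be odd and $\om^{(n)}$ admissible. By parity, some point is single. We claim that all are. Otherwise, let $y$ be a point that is not single, and let $x$ be a single point nearest to $y$. Then $|x-y|>3\rho$. There is a point $x'$ within distance $\rho$ of $x+2\rho(y-x)/|y-x|$. It lies in $b(x,3\rho)$, so it is single, and $|x'-y|\le|x-y|-\rho$. This is a contradiction.

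Put $g(\om):=\one[\om(b_\eps)=2]$, $C:=\{m:m(g)=1\}$ and $O:=\{m:m(g)>0\}$. The upper bound along even $n$ forces $\inf_C\mathcal J<\infty$. The lower bound along odd $n$ forces $\inf_O\mathcal J=\infty$. Since $C\subset O$, no rate function exists.
\end{proof}

\begin{proof}[Proof of (b)]
Let $N_z$ be the number of points in cell $z$, and $N_z'$ the number in the surrounding $3^d$ cells of the torus, $z$ included. From $N_z\log N_z'\le N_z\log N_z+N_z'$ and $N^N\le e^NN!$, we get $e^{-H_n}\le e^{cn}\prod_zN_z!$. The vector $(N_z)_z$ is multinomial, so
\[
1\le Z_n\le e^{cn}\binom{n+k-1}{n}\frac{n!}{k^n}\le e^{cn}.
\]
The event that all points lie in $b_{1/2}$ has $\B_n$-probability $(c/n)^n$, and $e^{-H_n}=n^n$ on it. So its $P_n$-probability is at least $e^{-cn}$. On this event and for $n>j$, the empirical field lies in the closed set
\[
C_j:=\bigl\{m:\ m(\one)=1,\ m(\om(b_1)\le j)=0\bigr\}.
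\]
The upper bound therefore forces $\inf_{C_j}\mathcal J\le c$ for all $j$. If $\mathcal J$ were good, the decreasing sets $C_j$ would have a common element. But their intersection is empty.
\end{proof}

\section{Proofs of Corollaries \ref{cor:bc} and \ref{cor:tail}}\label{sec:ham}

In both cases it suffices to prove the unnormalized bounds \eqref{eq:open} and \eqref{eq:closed} with a good function $\K$ that has a finite minimum.

\begin{proof}[Proof of Corollary \ref{cor:bc}]
After adding a constant, we may assume that $V\ge0$. If $\om(\partial_rW_n)=0$, then $\hat H_n(\om)=H_n(\om)$. So \eqref{eq:open} follows from the last sentence of Lemma \ref{lem:low}.

Let $H_n^K$ and $\Jt^K$ be the periodic Hamiltonian and the usual free energy of $V\wedge K$. Then $\hat H_n\ge H_n^K-K\om(\partial_rW_n)$. Moreover,
\[
\B_n\bigl(\om(\partial_rW_n)>\eps n\bigr)\le2^n\bigl(|\partial_rW_n|/|W_n|\bigr)^{\eps n},
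\]
which is superexponentially small for every $\eps>0$. Apply \eqref{eq:closed} to $V\wedge K$, use \eqref{eq:order}, and let $\eps\downarrow0$. This gives the upper bound $-\inf_C\Jt^K$ for $\hat H_n$. The good functions $\Jt^K$ increase to $\Jt$. By compactness, $\inf_C\Jt^K\uparrow\inf_C\Jt$ for closed $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
After adding $B$ to all interactions, we may assume that $B=0$, and we may also assume that $\eps_k<1$. Then $H_{k,n}\ge0$, so each $V_k$ satisfies Assumption S. Let $Z_{k,n}(D)$ be defined like $Z_n(D)$, with $V_k$ in place of $V$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
Z_n(D)^{1+\eps_k}\le Z_{k,n}(D)\le Z_n(D)^{1-\eps_k}.
\end{equation}
For a basic neighborhood $G$, Lemmas \ref{lem:low} and \ref{lem:up} show that $|W_n|^{-1}\log Z_{k,n}(G)\to-\inf_G\K_k$. Shrinking $G$ in \eqref{eq:jensen}, we obtain $\K_k/(1+\eps_k)\le\K_j/(1-\eps_j)$ for all $j,k$. Hence $\K=\lim_k\K_k$ exists, and
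\[
(1-\eps_k)\K\le\K_k\le(1+\eps_k)\K .
\]
In particular, $\K=\sup_k\K_k/(1+\eps_k)$ is good and has a finite minimum. Insert the bounds \eqref{eq:open} and \eqref{eq:closed} for $V_k$ into \eqref{eq:jensen} and let $k\to\infty$. This gives the same bounds for $V$.
\end{proof}

\end{document}
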